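\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ad}{\mathop{\rm ad}\nolimits}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\re}{\mathop{\rm Re}\nolimits}
\newcommand{\im}{\mathop{\rm Im}\nolimits}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\begin{document}

\begin{titlepage}
\mbox{}\vfill
\begin{center}
{\Large\bf Electron charge asymmetry in slepton pair production and the
Majorana phases of the supersymmetric left-right model}

\bigskip
Claude. Autonomous unpublished manuscript

\vfill
{\bf Abstract}
\end{center}

The production of nearly degenerate sleptons in $e^+e^-$ collisions is
studied in the supersymmetric left-right model with arbitrary slepton
mixing. Flavour non-diagonal final states, proposed earlier as a signal
of the doubly charged higgsino, can also come from mixing alone. A
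difference between the inclusive numbers of electrons and positrons
cannot. It vanishes to all orders if the soft masses are the only source
of lepton flavour and CP violation, whereas higgsino exchange produces
it at tree level, already with two generations. The asymmetry is given
in closed form. Its best possible upper bound is found for any mass
splittings, with supremum $1/\sqrt2$ for two generations and
$3/\sqrt{10}$ for three. The flavour-tagged rates are shown to determine,
generically and up to a finite ambiguity, the slepton mass matrix and the
electron row of the triplet couplings, phases included. Together with a
muon collider they give five of the six entries of the right-handed
neutrino mass matrix, up to a common scale, and two of its three phases.
\vfill
\end{titlepage}

\setcounter{page}{2}
\noindent{\it 1. Introduction. }
In left-right symmetric theories the right-handed neutrinos get their
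Majorana masses from Yukawa couplings $h$ to an $SU(2)_R$ triplet, and
the see-saw mechanism then keeps the ordinary neutrinos light \cite{MS}.
In the supersymmetric version (susy LR-model) the doubly charged higgsino
of this triplet can remain light even when $SU(2)_R$ is broken at a high
scale \cite{CM}. Its couplings thus offer a way to study the Majorana
mass matrix without producing the heavy neutrinos.

Huitu, Maalampi and Raidal \cite{HMR} showed that this higgsino
contributes to slepton pair production in the $u$-channel. They found
enlarged cross sections and modified angular distributions, and they
proposed pairs of unlike flavour as a signal of the model and a source of
information on $h$. The size of the selectron coupling can also be
extracted from higgsino pair production \cite{RZ}, and the single-flavour
amplitude is known for general exchanged particles \cite{Choi}.

The flavour signal has two limitations. First, the minimal supersymmetric
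standard model (MSSM) also gives leptons of unlike flavour if the soft
slepton masses are not diagonal \cite{mix}. With three generations the
resulting oscillations even violate CP \cite{ACFH,BK}. Neither $e\mu$
events nor unequal $e^-\mu^+$ and $e^+\mu^-$ rates therefore point to the
triplet. Second, the cross sections for unmixed sleptons depend only on
the moduli of the couplings and say nothing about their phases.

In this paper we remove both limitations. We consider the reaction
\be
e^-e^+\to\tilde l_R^-\,\tilde l_R^{\prime+}\to
l^-l^{\prime+}\tilde\chi^0_1\tilde\chi^0_1,\qquad l,l'=e,\mu,\tau,
\label{reaction}
\ee
with arbitrary slepton mixing, and in particular the inclusive asymmetries
\be
A_l=\frac{N(l^-)-N(l^+)}{N(l^-)+N(l^+)} .
\label{Adef}
\ee
We show that (i) slepton mixing alone gives $A_e=0$ to all orders,
(ii) the triplet makes $A_e$ nonzero at tree level, (iii) every $A_l$
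obeys a sharp bound fixed by the mass splittings, and (iv) the rates can
be inverted for the complex couplings $h_{ee}$, $h_{e\mu}$, $h_{e\tau}$.

The oscillation formalism is that of Arkani-Hamed, Cheng, Feng and Hall
\cite{ACFH} and of Bowser-Chao and Keung \cite{BK}. The latter noticed
that $A_e=0$ in the MSSM at tree level, and (i) extends their observation.
That a new production coupling can violate CP by interfering with
oscillations is known from neutrino physics \cite{GGGN}. CP asymmetries
in slepton pair production have also been obtained from R-parity
violating loops \cite{CheMo} and in a general treatment of correlated
unstable particles \cite{KP}. To our knowledge, results (ii)--(iv) are new.

\bigskip
\noindent{\it 2. Slepton mixing in the supersymmetric left-right model. }
We use the model and the normalization of \cite{HMR}. The triplet enters
the superpotential through
$h_{ll'}\widehat L_{R,l}^Ti\tau_2\widehat\Delta\widehat L_{R,l'}$ with $h$
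symmetric, and the Majorana mass matrix is proportional to
$h\langle\Delta^0\rangle$. In the basis of the charged lepton flavours,
the terms involving the right-sleptons $\phi_l$ that we need are
\be
{\cal L}=-\phi_l^*M^2_{ll'}\phi_{l'}
-\Big(\sum_a f_a\,\phi_l^*\,\bar\chi_aP_R\,l
+2h_{ll'}\,\phi_l\,\bar\Psi P_R\,l'+{\rm h.c.}\Big).
\label{lag}
\ee
Here $M^2$ is any Hermitian matrix, $\chi_a$ are the neutralinos, with
masses $m_{\chi_a}$, and $\Psi$ is the higgsino of charge $-2$ and mass
$M_{\tilde\Delta}$. The number and the mixing of the neutralinos are
arbitrary.

As in \cite{ACFH,BK}, we neglect the charged lepton Yukawa couplings and
left-right slepton mixing, and we take the splittings of the three slepton
masses $m_i$ to be small compared with their mean $m$. The higgsino is
assumed heavier than the sleptons, which decay to $l\tilde\chi^0_1$ with
a common width $\Gamma\ll m$. The ratio of the splittings to $\Gamma$ is
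not restricted. Left-sleptons are taken to be out of reach. Except in (i),
we work at tree level and in the narrow width approximation, away from the
gauge boson poles.

Consider $e^-_R(p_1)e^+_L(p_2)\to\phi_l^-(p_3)\phi_{l'}^+(p_4)$ and put
\[
J=\bar v(p_2)\,\gamma\!\cdot\!p_3\,P_Ru(p_1)
=-\bar v(p_2)\,\gamma\!\cdot\!p_4\,P_Ru(p_1).
\]
The gauge vertex carries the momentum $p_3-p_4$, the neutralino propagator
$p_1-p_3$ and the higgsino propagator $p_1-p_4$. These give $2J$, $-J$ and
$+J$, respectively. The amplitude is therefore $JF_{ll'}$, with the
Hermitian flavour matrix
\be
F=S\,{\bf 1}-T\,\ket e\bra e+U\,\ket w\bra w,\qquad w_l=2h_{el}^*,
\label{F}
\ee
\[
S=\frac{8\pi\alpha}{s}\Big(1+\frac{s\tan^2\theta_W}{s-m_Z^2}\Big),\qquad
T=\sum_a\frac{|f_a|^2}{m_{\chi_a}^2-t},\qquad
U=\frac1{M_{\tilde\Delta}^2-u}.
\]
The relative signs agree with eq.~(3.15) of \cite{Choi}. A heavy $Z_2$
only shifts $S$. For an $e^-_Le^+_R$ initial state, $F$ is a multiple of
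the unit matrix. Let $\beta$ be the slepton velocity and $z$ the cosine of
the angle between $p_3$ and $p_1$, so that
$t,u=m^2-\frac s2(1\mp\beta z)$. Since $|J|^2=tu-m^4$, the polarized cross
section is $d\sigma/dz=\kappa|F_{ll'}|^2$ with
$\kappa=s\beta^3(1-z^2)/128\pi$.

To include mixing, define $X=M^2/2m\Gamma$, with eigenvalues $x_i$,
eigenprojectors $\Pi_i$ and differences $x_{ij}=x_i-x_j$. Each slepton
line contributes the matrix propagator $(p^2-M^2+im\Gamma)^{-1}$, and
\[
\int\frac{dp^2}{2\pi}\,
\frac{2m\Gamma}{(p^2-m_i^2+im\Gamma)(p^2-m_j^2-im\Gamma)}
=\frac1{1+ix_{ij}}=\int_0^\infty dy\,e^{-y-ix_{ij}y}.
\]
The cross section for $l^-l^{\prime+}$ in (\ref{reaction}) is then
\be
\frac{d\sigma_{ll'}}{dz}=\kappa\int_0^\infty\!\!dy\int_0^\infty\!\!dy'\,
e^{-y-y'}\big|\bra l e^{-iXy}Fe^{-iXy'}\ket{l'}\big|^2 .
\label{sigma}
\ee
Summing over the flavour of one lepton removes one of the unitary factors.
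The inclusive cross sections for $l^-$ and $l^+$ become
$n_l^\mp(z)=L_l^\mp[R]$, where $R=\kappa F^2$ and, for any Hermitian $Y$,
\be
L_l^\mp[Y]=\bra l(1\pm i\ad)^{-1}Y\ket l
=\sum_{i,j}\frac{\bra l\Pi_iY\Pi_j\ket l}{1\pm ix_{ij}},
\qquad \ad Y\equiv[X,Y].
\label{L}
\ee
The matrix $R$ is positive semidefinite. From (\ref{F}),
\be
\frac R\kappa=S^2\,{\bf 1}+(T^2-2ST)\ket e\bra e
+(2SU+|w|^2U^2)\ket w\bra w-TU\,Z ,
\label{R}
\ee
where
\be
Z=\ket e\bra v+\ket v\bra e,\qquad v_l=w_e^*w_l=4h_{ee}h_{el}^* .
\label{Z}
\ee
The last term of (\ref{R}) lowers the total rate, so the triplet does not
always enlarge the cross section.

The slepton direction need not be reconstructed to obtain $n^\mp_l(z)$.
The cosine $c$ of the angle between a slepton and its lepton has the
density $(1-\beta^2)/2(1-\beta c)^2$. Measure the angle of $l^\mp$ from
the $e^\mp$ beam. By the addition theorem, each Legendre moment of its
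distribution is that of $n_l^\mp$ times the corresponding moment of this
density. These factors are all positive, because the density is a power
series in $c$ with positive coefficients.

For later use we write $1/(1+ix_{ij})=C_{ij}-iK_{ij}$, with $C$ real
symmetric and $K$ real antisymmetric, and define
\be
q=\tfrac12(x_{12}^2+x_{23}^2+x_{31}^2),\qquad d=x_{12}x_{23}x_{31},\qquad
Q=(1+q)^2+d^2 .
\ee
Since $x_{12}+x_{23}+x_{31}=0$, the product of the three factors
$1-ix_{ij}$ is $1+q+id$ and the sum of their reciprocals is
$(3+q)/(1+q+id)$. Hence
\be
\prod_{i<j}(1+x_{ij}^2)=Q,\qquad K_{12}+K_{23}+K_{31}=-\frac{d(3+q)}Q .
\label{ident}
\ee

\bigskip
\noindent{\it 3. Results and discussion. }
(i) We begin with theories without the triplet. {\it Suppose that the
lepton generations are distinguished only by the soft mass matrices
$M_L^2$ and $M_R^2$, which may be arbitrary, and that all other couplings
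conserve CP. Then, for $e^-_Re^+_L$, $e^-_Le^+_R$ or unpolarized beams,
any event selection that does not distinguish the second lepton generation
from the third has the same rate as its CP image, to all orders of
perturbation theory. In particular $A_e=0$ for CP-symmetric cuts.}

To see this, rotate the $\mu$ and $\tau$ superfields of one chirality by a
$U(2)$ matrix that brings $(M^2_{\mu e},M^2_{\tau e})$ to the form
$(\rho,0)$ with $\rho\ge0$. Then rephase the third superfield to make
$M^2_{\mu\tau}$ real. This is the usual reduction of a Hermitian matrix to
real tridiagonal form. Do the same for the other chirality. No other
coupling changes, so the Lagrangian is CP invariant in the new basis. The
initial state and the projector on the selected events are also unchanged
by these rotations, and the initial state is its own CP image. The claim
follows. The argument needs neither degeneracy nor narrow widths, and it
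includes radiation, cascade decays and backgrounds.

\medskip
(ii) In the susy LR-model the vector $w$ is a further direction in flavour
space, and the phases can no longer be removed. Let
$D(z)=n_e^-(z)-n_e^+(z)$. {\it If the selectron mixes with a single flavour
$\lambda=\mu$ or $\tau$, and the third slepton is unmixed, then}
\be
D(z)=16\kappa\,U\,(2S+|w|^2U-T)\,
\frac{\im(h_{ee}h_{e\lambda}^*X_{e\lambda})}{1+x^2},
\label{D2}
\ee
{\it where $x^2=\xi^2+4|X_{e\lambda}|^2$ and
$\xi=X_{ee}-X_{\lambda\lambda}$.}

Indeed, on the $2\times2$ block $\ad$ has the eigenvalues $0,0,\pm x$, so
$(1\pm i\ad)^{-1}=1-(\ad^2\pm i\ad)/(1+x^2)$. With
$\zeta=X_{e\lambda}Y_{\lambda e}$ the commutators are
\[
(\ad Y)_{\lambda\lambda}=-2i\im\zeta,\qquad
(\ad^2Y)_{\lambda\lambda}
=2\xi\re\zeta-2|X_{e\lambda}|^2(Y_{ee}-Y_{\lambda\lambda}).
\]
This gives
\be
L_\lambda^\mp[Y]=Y_{\lambda\lambda}+
\frac{2|X_{e\lambda}|^2(Y_{ee}-Y_{\lambda\lambda})
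-2\xi\re\zeta\mp2\im\zeta}{1+x^2},
\label{L2}
\ee
and $L_e^\mp=Y_{ee}+Y_{\lambda\lambda}-L_\lambda^\mp$. Inserting
$R_{\lambda e}=\kappa U(2S+|w|^2U-T)v_\lambda$ from (\ref{R}) proves
(\ref{D2}).

The effect is of first order in $h_{e\lambda}$, while the unlike-flavour
cross section of \cite{HMR} is of second order. The factor in parentheses
in (\ref{D2}) decreases with $z$ and may change sign once, so forward and
backward events should be counted separately.

For three generations we fix the higgsino phase by $w_e\ge0$ and introduce
real vectors $\pi,a,b$ through $\pi_i=\bra e\Pi_i\ket e$ and
$a_i+ib_i=\bra e\Pi_i\ket w$. Note that $\sum_ib_i=\im w_e=0$. By (\ref{L}),
\be
L_l^-[Y]-L_l^+[Y]=2\sum_{i,j}K_{ij}\im\bra l\Pi_iY\Pi_j\ket l .
\label{odd}
\ee
For $l=e$ the first two terms of (\ref{R}) drop out, and the other two give
\be
D(z)=4\kappa\,U\left[(2S+|w|^2U)\;b^TKa-Tw_e\;b^TK\pi\right].
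\label{D3}
\ee

This observable is sensitive to both phases in the electron row. Put
$k=(K_{23},K_{31},K_{12})$. {\it If the three masses are distinct,
$h_{ee}\ne0$ and $a\cdot(\pi\times k)\ne0$, then $D(z)$ vanishes
identically only when $X$, $\ket e$ and $\ket w$ are real in a common
basis.} The two angular functions in (\ref{D3}) are independent, since $T$
has its poles at $z>1$ and $U$ at $z<-1$. Thus $D\equiv0$ requires $b$ to
be orthogonal to $a\times k$, to $\pi\times k$ and to $(1,1,1)$. The
determinant of these three vectors is
\[
[a\cdot(\pi\times k)]\,(k_1+k_2+k_3)=-[a\cdot(\pi\times k)]\,d(3+q)/Q\ne0,
\]
so $b=0$. The phases of the eigenvectors of $X$ can then be chosen to make
$\ket e$ and $\ket w$ real. The condition on $a$ excludes only a plane,
because $k$ has components of both signs and $\pi$ does not.

\medskip
(iii) Next we ask how large the asymmetry can be. {\it For every flavour
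and every range of $z$,}
\be
|A_l|\le A_{\max}=\frac{3+q}{\sqrt{(3+q)^2+(1+q)^2+d^2}}
\le\frac3{\sqrt{10}} .
\label{bound}
\ee
{\it For two mixing generations the bound is
$|A_l|\le(2+x^2)^{-1/2}\le1/\sqrt2$. For given distinct splittings these
bounds cannot be improved.}

By continuity we may take the $x_i$ distinct. The integrated $R$ is a sum
of terms $\ket\psi\bra\psi$, so it is enough to treat one such term. With
$c_i=\bra l\Pi_i\ket\psi$, eq.~(\ref{L}) gives
$L_l^\mp=c^\dagger(C\pm iK)c$. The matrices $C\pm iK$ are Gram matrices of
three independent exponentials with weight $e^{-y}$, so they and $C$ are
positive definite. The largest value of $|c^\dagger Kc|/c^\dagger Cc$ is the
largest eigenvalue of $iC^{-1/2}KC^{-1/2}$. As $K$ is real and
antisymmetric, the spectrum of this matrix has the form $0,\pm A_{\max}$.
Therefore
\be
1-A_{\max}^2=\frac{\det(C+iK)}{\det C}.
\label{ratio}
\ee
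Cauchy's determinant formula gives
\[
\det(C+iK)=\prod_{i<j}\frac{x_{ij}^2}{1+x_{ij}^2}=\frac{d^2}Q .
\]
The elementary symmetric functions of the three numbers
$1/C_{ij}=1+x_{ij}^2$ are $3+2q$, $(1+q)(3+q)$ and $Q$. From
$\det C=1+2C_{12}C_{23}C_{31}-C_{12}^2-C_{23}^2-C_{31}^2$ we then get
\[
Q^2\det C=Q^2+(8+4q)Q-(1+q)^2(3+q)^2=d^2\left[Q+(3+q)^2\right].
\]
Substitution in (\ref{ratio}) gives the first inequality in (\ref{bound}),
and the second follows from $3(1+q)\ge3+q$. For two generations the same
argument gives $A_{\max}^2=K_{12}^2/(1-C_{12}^2)=1/(2+x^2)$.

If all $\bra l\Pi_i\ket l$ are nonzero, the numbers $\bra l\Pi_i\ket w$ can
be chosen freely. When the $u$-channel dominates, $R$ becomes proportional
to $\ket w\bra w$, so the tree-level asymmetry comes arbitrarily close to
$A_{\max}$. The values $3/\sqrt{10}$ and $1/\sqrt2$ are approached for
small splittings, where the rate in the flavour concerned becomes small.

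\medskip
(iv) We now turn to the inverse problem. Let the masses and couplings that
enter $S$, $T$ and $U$ be known, and let $h_{ee}\ne0$. {\it For every $X$
outside a set of measure zero, the distributions $n_l^\mp(z)$ and the rates
$\sigma_{ll'}$ with a left-handed electron beam determine the traceless part
of $X$ and the complex row $h_{el}$, up to phase conventions and at most a
finite ambiguity. Once $X$ is known, the row follows from a linear system.}

The five functions $1$, $T^2-2ST$, $U$, $U^2$ and $TU$ in (\ref{R}) are
linearly independent. In a vanishing combination, the double poles at $z>1$
remove the second and the double pole at $z<-1$ removes the fourth. The
simple poles at $z>1$ then remove the fifth, and $1$ and $U$ are
independent. Hence $n_l^\mp(z)$ gives $L_l^\mp[\ket e\bra e]$ and
$L_l^\mp[Z]$ separately. Define
\[
P^{(n)}_{ll'}=\int_0^\infty dy\,y^{n-1}e^{-y}
\big|\bra le^{-iXy}\ket{l'}\big|^2
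=\bra l(1+i\ad)^{-n}\big(\ket{l'}\bra{l'}\big)\ket l,\qquad n=1,2 .
\]
Then $L_l^-[\ket e\bra e]=P^{(1)}_{le}$ and
$L_l^+[\ket e\bra e]=P^{(1)}_{el}$. By (\ref{sigma}), the left-handed beam
measures $P^{(2)}_{ll'}$.

For two generations the solution is explicit. The transition probability is
$2|X_{e\lambda}|^2(1-\cos xy)/x^2$, which gives the known expressions
\cite{ACFH}
\be
P^{(1)}_{\lambda e}=\frac{2|X_{e\lambda}|^2}{1+x^2},\qquad
P^{(2)}_{\lambda e}=\frac{2|X_{e\lambda}|^2(3+x^2)}{(1+x^2)^2}.
\label{P}
\ee
These fix $x^2$, $|X_{e\lambda}|$ and $\xi^2$. If $\xi X_{e\lambda}\neq0$,
eq.~(\ref{L2}) with $Y=Z$ then fixes $v_e$ and $X_{e\lambda}v_\lambda$. Only
the sign of $\xi$ is left open.

For three generations, choose phases in which $X_{e\mu}$ and $X_{e\tau}$ are
real. The traceless part of $X$ then has six real parameters:
$\xi_\lambda=X_{ee}-X_{\lambda\lambda}$ and $X_{e\lambda}$ for
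$\lambda=\mu,\tau$, and $X_{\mu\tau}=|X_{\mu\tau}|e^{i\delta}$. Let $\Phi$
be the map from these parameters to the six observables
\be
P^{(1)}_{\mu e},\quad P^{(2)}_{\mu e},\quad P^{(1)}_{\tau e},\quad
P^{(2)}_{\tau e},\quad P^{(2)}_{\mu\tau},\quad
P^{(1)}_{\mu e}-P^{(1)}_{e\mu}.
\label{six}
\ee
It is rational in the real and imaginary parts of the entries of $X$. It
has no singularities, because $\ad$ has a real spectrum.

The last observable is the CP asymmetry of \cite{ACFH,BK}. The array
$\im[(\Pi_i)_{\mu e}(\Pi_j)_{e\mu}]$ is antisymmetric with zero row sums,
so it has a common value $\tilde J$ for $ij=12,23,31$. Also
$\im(X_{e\mu}X_{\mu\tau}X_{\tau e})=\im[(X^2)_{\mu e}X_{e\mu}]=-\tilde Jd$.
Eqs.~(\ref{odd}) and (\ref{ident}) therefore give
\be
P^{(1)}_{\mu e}-P^{(1)}_{e\mu}
=\frac{4(3+q)}Q\,\im(X_{e\mu}X_{\mu\tau}X_{\tau e}).
\label{J}
\ee

Now scale the off-diagonal entries of $X$ by $\epsilon$. Divide the first
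five observables in (\ref{six}) by $\epsilon^2$ and the last by
$\epsilon^3$. The resulting map is analytic at $\epsilon=0$. There the first
five are given by (\ref{P}) for the relevant pair of flavours, with $x$
replaced by the difference of the two diagonal entries, and the last by
(\ref{J}). The Jacobian matrix is block triangular, with blocks belonging to
$(X_{e\mu},\xi_\mu)$, $(X_{e\tau},\xi_\tau)$, $|X_{\mu\tau}|$ and $\delta$.
The first two blocks are regular when $X_{e\lambda}\xi_\lambda\ne0$, since
$P^{(2)}_{\lambda e}/P^{(1)}_{\lambda e}=1+2/(1+\xi_\lambda^2)$. The other
two are regular when in addition $X_{\mu\tau}\cos\delta\ne0$. So the
Jacobian of $\Phi$ is not identically zero.

For given $X$, the five real numbers $v_e$, $\re v_\lambda$, $\im v_\lambda$
satisfy five linear equations. One is $\sum_lL_l^-[Z]=\Tr Z=2v_e$, and the
other four are the measured values of $L_\mu^\mp[Z]$ and $L_\tau^\mp[Z]$. To
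first order in $\epsilon$ each off-diagonal entry of $X$ contributes
separately, and $Z$ vanishes on the $\mu\tau$ block. Thus (\ref{L2}) gives
\be
L_\lambda^\mp[Z]=\frac{-2\xi_\lambda\re(X_{e\lambda}v_\lambda)
\mp2\im(X_{e\lambda}v_\lambda)}{1+\xi_\lambda^2}+O(\epsilon^2).
\ee
The system is regular for small $\epsilon\ne0$ if
$X_{e\lambda}\xi_\lambda\ne0$. Its determinant is therefore also a rational
function of $X$ that is not identically zero.

Let $B$ be the set where this determinant or the Jacobian vanishes. It has
measure zero. So does $\Phi(B)$, and so does $\Phi^{-1}(\Phi(B))$, since
$\Phi$ is a local diffeomorphism outside $B$. For any $X$ outside the last
set, the matrices $X'$ with $\Phi(X')=\Phi(X)$ all lie outside $B$. They
form a discrete real algebraic set, which must be finite. Each gives at most
one $v$, and (\ref{Z}) then gives $h_{el}$ up to a common phase. This
completes the proof.

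One ambiguity is always present. The replacement $(X,h)\to(-X^*,h^*)$
conjugates the amplitude in (\ref{sigma}) and leaves every rate unchanged.
The overall sign of the phases is thus tied to the slepton mass ordering, as
in the generalized mass ordering degeneracy of neutrino oscillations
\cite{CS}.

The same analysis with $e\leftrightarrow\mu$ applies to a $\mu^+\mu^-$
collider and gives the row $h_{\mu l}$. If $h_{\mu\mu}$ and the shared entry
$h_{e\mu}$ are nonzero, the relative phase of the two rows is fixed as well.
The two machines then determine all entries but $h_{\tau\tau}$, which does
not enter at tree level. In particular they give, up to the same finite
ambiguity,
\be
\arg(h_{ee}h_{\mu\mu}h_{e\mu}^{*2}),\qquad
\arg(h_{ee}h_{\mu\tau}h_{e\mu}^*h_{e\tau}^*).
\ee
These contain no slepton parameter. They are two of the three rephasing
invariant phases of the Majorana mass matrix, obtained here from reactions
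that conserve total lepton number.

\medskip
To illustrate the size of the effect, take $e$--$\tau$ mixing with $\xi=0$
and $x=1$, couplings $|h_{ee}|=|h_{e\tau}|=h_0$ and $h_{e\mu}=0$, and a
maximal phase in (\ref{D2}). For $\Gamma/m\ll\beta^2\ll1$ the ratios $r=T/S$
and $\omega=|w|^2U/S$ do not depend on the angle, and (\ref{L2}) gives
\be
|A_e|=\frac{\omega\,|2+\omega-r|}
{3(1-r+\omega/2)^2+(1+\omega/2)^2+\omega^2}.
\ee
For a light bino, $M_{\tilde\Delta}\simeq m\gg m_Z$ and a negligible $Z_2$
term, one has $r=4$ and $\omega=8h_0^2/g'^2$, where $g'^2\simeq0.128$ is the
squared hypercharge coupling. The value $h_0=0.3$ used in \cite{HMR} gives
$\omega\simeq5.6$ and $|A_e|\simeq0.44$, to be compared with the bound
$1/\sqrt3$ and with zero in the MSSM.

The same couplings induce $\tau\to3e$ through a doubly charged scalar of
effective mass $M_H$, with a width $|h_{ee}h_{e\tau}|^2/4G_F^2M_H^4$ times
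that of $\tau\to e\nu\bar\nu$ \cite{AAS}. The limit $2.7\times10^{-8}$ on
the branching ratio \cite{Belle} requires
$h_0^2\lesssim0.009\,(M_H/{\rm TeV})^2$. The example thus needs
$M_H\gtrsim3$ TeV. For $M_H=1$ TeV the largest allowed coupling gives
$|A_e|\simeq0.03$.

Finally, we note the limits of these results. The asymmetry falls as
$\Gamma/\Delta m$ for splittings $\Delta m\gg\Gamma$, and (iv) is a
statement about exact rates, with no estimate of the luminosity needed.
Electrons from $\tau$ decays must be counted as taus. The $\tau$ Yukawa
coupling breaks the symmetry used in (i), and this correction, which we
have not computed, would have to be included before interpreting a small
asymmetry. Other new flavour dependent couplings could also give $A_e\ne0$.
What identifies the doubly charged higgsino is the $u$-channel factor $U$
in (\ref{D2}) and (\ref{D3}), together with the absence of the effect for
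a left-handed electron beam.

\begin{thebibliography}{99}

\bibitem{MS} R.N. Mohapatra and G. Senjanovi\'c, Phys. Rev. Lett. 44
(1980) 912.

\bibitem{CM} Z. Chacko and R.N. Mohapatra, Phys. Rev. D 58 (1998) 015003.

\bibitem{HMR} K. Huitu, J. Maalampi and M. Raidal, Phys. Lett. B 328
(1994) 60, hep-ph/9402219.

\bibitem{RZ} M. Raidal and P.M. Zerwas, hep-ph/9811443.

\bibitem{Choi} S.Y. Choi, N.D. Christensen, D. Salmon and X. Wang,
arXiv:1503.02666.

\bibitem{mix} N.V. Krasnikov, Phys. Lett. B 388 (1996) 783;\\
N. Arkani-Hamed, H.-C. Cheng, J.L. Feng and L.J. Hall, Phys. Rev. Lett.
77 (1996) 1937.

\bibitem{ACFH} N. Arkani-Hamed, H.-C. Cheng, J.L. Feng and L.J. Hall,
Nucl. Phys. B 505 (1997) 3, hep-ph/9704205.

\bibitem{BK} D. Bowser-Chao and W.-Y. Keung, Phys. Rev. D 56 (1997) 3924,
hep-ph/9704219.

\bibitem{GGGN} M.C. Gonzalez-Garcia, Y. Grossman, A. Gusso and Y. Nir,
Phys. Rev. D 64 (2001) 096006, hep-ph/0105159.

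\bibitem{CheMo} M. Chemtob and G. Moreau, hep-ph/9808428.

\bibitem{KP} O. Kittel and A. Pilaftsis, arXiv:1108.3314.

\bibitem{CS} P. Coloma and T. Schwetz, arXiv:1604.05772.

\bibitem{AAS} A.G. Akeroyd, M. Aoki and H. Sugiyama, Phys. Rev. D 79
(2009) 113010.

\bibitem{Belle} K. Hayasaka {\it et al.}, Belle Collaboration, Phys. Lett.
B 687 (2010) 139.

\end{thebibliography}
\end{document}
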